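\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Strong mixing measures for linear operators by coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Murillo-Arcila and Peris that, on any separable $F$-space, the Frequent Hypercyclicity Criterion yields a strongly mixing invariant measure with full support. Each vector of a dense sequence receives its own biased coin, and a single estimate of an expectation gives both the existence of the measure and its full support. For unilateral shifts the same measure is exact.
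\end{abstract}

\section{Introduction}

A continuous linear operator $T$ on a topological vector space $X$ is \emph{hypercyclic} when some orbit $\{T^nx \ ; \ n\geq 0\}$ is dense. It is \emph{frequently hypercyclic} when some orbit visits every non-empty open set along a set of times of positive lower density. General references are the monographs \cite{BMbook,GEP}.

Such orbits can be produced by measures. Let $\mu$ be a probability measure on the Borel $\sigma$-algebra $\mathfrak{B}$ of $X$. It has \emph{full support} if no non-empty open set is $\mu$-null, and it is \emph{$T$-invariant} if $\mu\circ T^{-1}=\mu$. An invariant measure is \emph{strongly mixing} if
$$
\mu(A\cap T^{-n}B)\longrightarrow\mu(A)\mu(B)\quad\mbox{for all } A,B\in\mathfrak{B},
$$
and \emph{exact} if it takes only the values $0$ and $1$ on $\bigcap_{n\geq 0}T^{-n}\mathfrak{B}$; see \cite{Wal}.

The ergodic theory of linear operators goes back to Rudnicki \cite{Rud} and Flytzanis \cite{Fly}. Frequent hypercyclicity, with a first criterion for it, is due to Bayart and Grivaux \cite{BG}, and Bonilla and Grosse-Erdmann \cite{BGE} extended the criterion to unconditionally convergent series in $F$-spaces. Murillo-Arcila and Peris \cite{MP} proved that this criterion even provides a strongly mixing measure with full support. Two other proofs apply to smaller classes of spaces. Bayart and Matheron \cite{BM} obtain a Gaussian measure on complex Fr\'echet spaces, and Agneessens \cite{Agn} uses a random series along one bilateral orbit in spaces that are locally convex or locally bounded.

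This note gives a simpler proof, in the full generality of \cite{MP}. As in that paper, the measure is an image of a Bernoulli measure. The difference is that we randomize the orbits of the vectors of a dense sequence one at a time, independently, and add the results. No estimate then has to control several orbits at once. We use nothing beyond the basic properties of product measures.

Throughout, $X$ is a separable real or complex $F$-space and $\N=\{1,2,\dots\}$. We fix a complete translation-invariant metric $d$ that defines the topology of $X$. Replacing it by $\min(d,1)$, we assume that $d\leq 1$, and we write $\|x\|=d(x,0)$. Thus $\|x+y\|\leq\|x\|+\|y\|$ and $\|x\|\leq 1$.

\section{Mixing measures from the frequent hypercyclicity criterion}

Unconditional convergence of a series $\sum_n y_n$ in $X$ means that
$$
\sup\Big\{\Big\|\sum_{n\in F}y_n\Big\| \ ; \ F\subset\{N,N+1,\dots\}\mbox{ finite}\Big\}\longrightarrow 0\quad\mbox{as } N\to\infty.
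$$

The idea of the proof is as follows. The criterion attaches to each $x$ in a dense set a summable bilateral orbit. Toss a coin for every term of this orbit, and add the terms that get heads. The law of the resulting random vector is invariant and mixing, and its support contains both $0$ and $x$. If heads are rare, the vector is also small on average. We can therefore add independent vectors of this kind, one for each point of a dense sequence.

\begin{theorem}[Murillo-Arcila and Peris]\label{main}
Let $T$ be an operator on a separable $F$-space $X$. Suppose that a dense set $X_0\subset X$ and maps $S_n:X_0\to X$, $n\geq 0$, satisfy the following for every $x\in X_0$:
\begin{itemize}
\item[(i)] the series $\sum_{n\geq 0}T^nx$ is unconditionally convergent;
\item[(ii)] the series $\sum_{n\geq 0}S_nx$ is unconditionally convergent;
\item[(iii)] $T^nS_nx=x$, and $T^mS_nx=S_{n-m}x$ whenever $n>m$.
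\end{itemize}
Then $T$ has an invariant Borel probability measure $\mu$ that is strongly mixing and has full support.
\end{theorem}

\begin{proof}
Take a sequence $(x_j)_{j\in\N}$ in $X_0$ that is dense in $X$. Put $u_{j,k}=T^kx_j$ for $k\geq 0$ and $u_{j,k}=S_{-k}x_j$ for $k<0$. By (iii), $Tu_{j,k}=u_{j,k+1}$ for all $k\in\Z$.

\medskip
\noindent\textbf{1.-The random vector $\Phi$.}
\medskip

On the compact space $\Omega=\{0,1\}^{\N\times\Z}$ define
$$
\Phi_j(\omega)=\sum_{k\in\Z}\omega_{j,k}\,u_{j,k},\qquad j\in\N.
$$
By (i), (ii) and completeness, each of these series converges uniformly on $\Omega$. Hence $\Phi_j$ is continuous, and there is $N_j\in\N$ such that the part of the series with $|k|>N_j$ always has $\|\cdot\|\leq 2^{-j}$. Let $\Prob$ be the product measure on $\Omega$ given by
$$
\Prob(\omega_{j,k}=1)=p_j:=\frac{2^{-j}}{2N_j+1}.
$$
Since $\|\cdot\|\leq 1$, we have $\|\Phi_j(\omega)\|\leq 2^{-j}+\sum_{|k|\leq N_j}\omega_{j,k}$, and so
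\begin{equation}\label{mean}
\E\|\Phi_j\|\leq 2^{-j}+(2N_j+1)p_j=2^{1-j}.
\end{equation}
Thus $\sum_j\|\Phi_j\|$ has finite expectation, and $\Phi=\sum_j\Phi_j$ converges almost surely. Setting $\Phi=0$ where the series diverges, we get a Borel map $\Phi:\Omega\to X$. Let $\mu=\Prob\circ\Phi^{-1}$.

\medskip
\noindent\textbf{2.-Invariance and mixing.}
\medskip

The Bernoulli shift $(\sigma\omega)_{j,k}=\omega_{j,k-1}$ preserves $\Prob$ and is strongly mixing. Indeed, if $C$ and $D$ depend on finitely many coordinates, then $C$ and $\sigma^{-n}D$ are independent for large $n$, and such sets approximate every Borel set in measure. From $Tu_{j,k}=u_{j,k+1}$ we get $T\Phi_j=\Phi_j\circ\sigma$, hence $T\Phi=\Phi\circ\sigma$ almost surely. Therefore $\mu$ is $T$-invariant and, for $A,B\in\mathfrak{B}$,
$$
\mu(A\cap T^{-n}B)=\Prob(\Phi^{-1}A\cap\sigma^{-n}\Phi^{-1}B)\longrightarrow\mu(A)\mu(B).
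$$

\medskip
\noindent\textbf{3.-Full support.}
\medskip

Every non-empty open set contains a ball $V=\{x \ ; \ \|x-x_j\|<2\varepsilon\}$ with $j\in\N$ and $\varepsilon>0$. Choose $n\geq j$ with $2^{1-n}<\varepsilon$, and split $\Phi$ into the independent parts $H=\sum_{i\leq n}\Phi_i$ and $R=\sum_{i>n}\Phi_i$. Then
$$
\mu(V)\geq\Prob(\|H-x_j\|<\varepsilon)\;\Prob(\|R\|<\varepsilon).
$$
The set $\{\|H-x_j\|<\varepsilon\}$ is open, and it contains the point of $\Omega$ whose only non-zero coordinate is $\omega_{j,0}$. It has positive probability because $0<p_i<1$ for all $i$. The second factor is positive too, since $\E\|R\|\leq 2^{1-n}<\varepsilon$ by \eqref{mean}. Hence $\mu(V)>0$.
\end{proof}

Let us compare this with the earlier arguments. In \cite{MP} one index $n_k\in\N$ is drawn at each time $k$, and the series is $\sum_k u_{n_k,k}$. As it involves infinitely many orbits, its convergence requires a diagonal choice of blocks, a family of compact sets of slowly growing sequences, and weights adjusted so that an infinite product is positive. Ergodicity then upgrades positive measure to full measure, and a second infinite product handles the support. In \cite{Agn} one first constructs a single summable bilateral orbit with dense span. One then needs unbounded multipliers that preserve its summability and a scalar distribution adapted to them. That proof relies on the convergence of series with bounded multipliers, which is guaranteed by local convexity or local boundedness. In the proof above, \eqref{mean} replaces all these constructions, and the only multipliers are $0$ and $1$.

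Several ingredients have precedents. The sets $\{k \ ; \ \omega_{j,k}=1\}$ are random analogues of the sparse sets of integers in the usual proof of the criterion \cite{BG,BGE}, except that they need not be separated or even disjoint. Sums of small independent random vectors, built from unimodular eigenvectors, produce invariant measures in \cite{Gri11,GM}. Glasner and Weiss \cite{GW} and Grivaux \cite{Gri17} make the image of an equivariant map reach prescribed balls by successive perturbations on sets of small measure. The splitting in Step 3 is a standard device for random series, and it is also used in \cite{Agn}.

The results of \cite{MP} on weighted shifts follow as well. Let $I$ be $\N$ or $\Z$, and let $X$ be an $F$-space, continuously included in $\K^I$, in which the unit vectors $(e_n)_{n\in I}$ span a dense subspace. A \emph{weighted backward shift} is an operator $B_w$ on $X$ with $B_we_n=w_ne_{n-1}$, where the weights $w_n$ are non-zero and $e_0=0$ if $I=\N$. Define scalars $(v_n)_{n\in I}$ by $v_1=1$ and $v_{n-1}=w_nv_n$ whenever $n-1,n\in I$. When $(e_n)$ is an unconditional basis, the hypothesis of the next result is equivalent to Devaney chaos of $B_w$; see \cite{GE} and \cite[Section 2]{MP}.

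\begin{corollary}\label{shifts}
If $\sum_{n\in I}v_ne_n$ converges unconditionally in $X$, then $B_w$ has an invariant Borel probability measure that is strongly mixing and has full support.
\end{corollary}

\begin{proof}
The vectors $f_n=v_ne_n$ satisfy $B_wf_n=f_{n-1}$, where $f_0=0$ if $I=\N$. Let $X_0$ be their linear span, and define $S_m$ linearly by $S_mf_n=f_{n+m}$. Conditions (i)--(iii) hold for each $f_n$, hence on $X_0$ by linearity.
\end{proof}

\begin{remark}\label{exact}
If every vector of $X_0$ is annihilated by some power of $T$, then the measure constructed in Theorem~\ref{main} is exact. This applies to Corollary~\ref{shifts} when $I=\N$.
\end{remark}

\begin{proof}
We use Kolmogorov's zero-one argument, as is done in \cite{Agn} for a single orbit. Choose $d_j$ with $T^{d_j}x_j=0$. Almost surely,
$$
T^n\Phi=\sum_{j\in\N}\ \sum_{k<d_j-n}\omega_{j,k}\,u_{j,k+n}.
$$
Let $A\in\bigcap_nT^{-n}\mathfrak{B}$. For each $n$, the event $\Phi^{-1}A$ then agrees, up to a null set, with an event determined by the coordinates $\omega_{j,k}$ with $k<d_j-n$. Any given finite set of coordinates is disjoint from these once $n$ is large. So $\Phi^{-1}A$ is independent of every event that depends on finitely many coordinates, and hence of itself. Thus $\mu(A)\in\{0,1\}$.
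\end{proof}

\begin{example}
In $\K^\N$ with the product topology, $\sum_nv_ne_n$ converges unconditionally whatever the scalars $v_n$ are. We thus recover from Remark~\ref{exact} the exact measures with full support found in \cite{MP} for all weighted backward shifts on this space.
\end{example}

Finally, the proof of Theorem~\ref{main} uses only the addition of $X$. It applies without change to a continuous endomorphism of any separable abelian group with a complete invariant metric.

\end{document}
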